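\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\W}{\mathbb W}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathscr P}
\newcommand{\MM}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Sharp Comparison of Gravitational Allocation with Optimal Transport on Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Let $\mu$ be a probability measure with smooth positive density on a compact connected Riemannian manifold of dimension $d\ge2$, with or without boundary. The gradient flow of the Green potential of a target $\nu$ carries $\mu$ to $\nu$. This is the gravitational allocation if $\nu$ has finite support, and the Dacorogna--Moser map if $\nu$ is smooth. We prove that its $L^p$-cost $\K_p(\nu)$ is comparable with the Wasserstein distance,
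$$
\W_p(\mu,\nu)\le\K_p(\nu)\le C\,\W_p(\mu,\nu),\qquad 1<p<p_d:=
\begin{cases}\infty,&d=2,3,\\[1mm] \frac{2(d-1)}{d-3},&d\ge4,\end{cases}
$$
with $C$ independent of $\nu$. In particular, in every dimension and for every point configuration, gravitational allocation is optimal for the quadratic cost up to a constant factor. The exponent $p_d$ is sharp: on every such manifold the comparison fails for $p=1$, for $p=\infty$ and for $p>p_d$. At $p=p_d<\infty$ we prove the weak type inequality.
\end{abstract}

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of dimension $d\ge2$ whose boundary $\partial M$ is empty or smooth. We write $M^\circ$ for its interior, $\rho$ for its distance, and $B(x,s)$ for open balls. Fix a probability measure $\mu(\dd x)=\e^{V(x)}\dd x$ with $V\in C^\infty(M)$, and let $\|\cdot\|_p$ be the norm of $L^p(\mu)$. For $p\in[1,\infty]$, the Wasserstein distance between probability measures $\nu_1$ and $\nu_2$ is
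$$
\W_p(\nu_1,\nu_2):=\inf_\pi\|\rho\|_{L^p(\pi)},
$$
where $\pi$ runs over their couplings.

Let $p_t(x,y)$ be the heat kernel of $L:=\Delta+\nabla V$ with respect to $\mu$, under the Neumann condition if $\partial M\ne\emptyset$, and let $P_t$ be its semigroup. The Green potential of a probability measure $\nu$ is
\begin{equation}\label{U}
u=u_\nu:=\int_0^\infty(p_t^\nu-1)\,\dd t,\qquad p_t^\nu:=\int_Mp_t(z,\cdot)\,\nu(\dd z).
\end{equation}
It solves $-(Lu)\mu=\nu-\mu$. Its gradient flow
\begin{equation}\label{Y}
\dot Y_t=\nabla u(Y_t),\qquad Y_0(x)=x,
\end{equation}
defines a map $T_\nu$ pushing $\mu$ forward to $\nu$ in two classical situations, see Lemma \ref{LF} below.

\begin{itemize}
\item Let $\PP_a$ be the class of probability measures with finite support in $M^\circ$. For $\nu\in\PP_a$ and almost every $x$, the curve $Y_t(x)$ falls into an atom $T_\nu(x)$ of $\nu$ at a finite time $\tau(x)$. The map $T_\nu$ is the \emph{gravitational allocation}.
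\item Let $\PP_s$ be the class of probability measures $\nu=f\mu$ with $0<f\in C^\infty(M)$. For such $\nu$, let $f_s:=1-s+sf$ and solve
\begin{equation}\label{X}
\dot X_s=\frac{\nabla u}{f_s}(X_s),\qquad X_0(x)=x,\quad s\in[0,1].
\end{equation}
Then $T_\nu:=X_1$ is the \emph{Dacorogna--Moser map} \cite{Mo,DM}. Since \eqref{X} is a time change of \eqref{Y}, we have $T_\nu(x)=Y_{\tau(x)}(x)$ with $\tau(x):=\int_0^1f_s(X_s(x))^{-1}\dd s$.
\end{itemize}
In both cases we consider the cost
$$
\K_p(\nu):=\|\rho(\cdot,T_\nu(\cdot))\|_p\ \ge\ \W_p(\mu,\nu).
$$
The construction of $T_\nu$ needs only a linear equation and an ODE, and involves no optimization. We study how much is lost in this way, namely whether there is a constant $C$ such that
\begin{equation}\label{Q}
\K_p(\nu)\le C\,\W_p(\mu,\nu),\qquad \nu\in\PP_a\cup\PP_s.
\end{equation}

Allocation by the gradient flow was proposed by Sodin and Tsirelson \cite{ST}, and its efficiency has been examined one random model at a time. Nazarov, Sodin and Volberg \cite{NSV} treated the zeros of the Gaussian entire function. Chatterjee, Peled, Peres and Romik \cite{CPPR1,CPPR2} treated the Poisson process in $\R^d$, $d\ge3$. For $n$ independent uniform points on the two-sphere, Holden, Peres and Zhai \cite{HPZ} showed that the cost has order $\sqrt{n^{-1}\log n}$, which is the order of the optimal cost \cite{AKT}. They also bounded the mean $L^1$-cost for the roots of a Gaussian polynomial. See \cite{LR} for a survey, and \cite{CP,BTM} for recent constructions of such flows on $\R^d$.

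For smooth targets, the flow \eqref{X} yields
\begin{equation}\label{LIN}
\W_p(\mu,\nu)\le\K_p(\nu)\le p\,\|\nabla u_\nu\|_p,\qquad 1\le p<\infty.
\end{equation}
The resulting bound on $\W_p$ is a standard tool for matching and equidistribution problems, see \cite{AST,BC,Le,Pe}. By \cite{Lo,Pe}, when $V$ is constant and the Ricci curvature is nonnegative, one also has $\|\nabla u_\nu\|_2\le \|f\|_\infty^{1/2}\W_2(\mu,\nu)$ on a closed manifold. This gives the quadratic comparison with a constant depending on $\|f\|_\infty$.

However, as Peyre \cite{Pe} points out, this converse has no version which is uniform in $\nu$ when $d\ge2$. Indeed, $\|\nabla u_\nu\|_p=\infty$ for all $\nu\in\PP_a$ and $p\ge\frac d{d-1}$. To our knowledge, \eqref{Q} has remained open even for $p=2$ on the two-sphere. We decide it for every $M$ and every $p\in[1,\infty]$, apart from one critical value of $p$ when $d\ge4$.

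The statement uses three more quantities. Let
$$
p_d:=\infty\ \ \text{for } d=2,3,\qquad p_d:=\frac{2(d-1)}{d-3}\ \ \text{for } d\ge4,
$$
so that $p_d>2$ in all dimensions. Let
$$
D_\nu(x):=\sup_{0\le t<\tau(x)}\rho(x,Y_t(x))
$$
be the largest displacement along a flow line. Finally, we call a ball $B(z,s)$ \emph{heavy} if $\int_{B(z,s)}|\nabla u_\nu|\,\dd\mu\ge s^{d+1}$, and define the local scale
\begin{equation}\label{R}
R_\nu(y):=\sup\big\{(s-\rho(y,z))^+:\ B(z,s)\ \text{is heavy}\big\},\qquad \sup\emptyset:=0.
\end{equation}

\begin{thm}\label{T1}
$(1)$ For any $p\in(1,p_d)$ there exists $C\in(1,\infty)$, depending only on $M,V$ and $p$, such that
\begin{equation}\label{MAIN}
\W_p(\mu,\nu)\le\K_p(\nu)\le\|D_\nu\|_p\le C\|R_\nu\|_p\le C^2\,\W_p(\mu,\nu),\qquad\nu\in\PP_a\cup\PP_s.
\end{equation}
$(2)$ If $d\ge4$ and $p=p_d$, there exists $C\in(1,\infty)$, depending only on $M$ and $V$, such that
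\begin{equation}\label{WEAK}
\mu(D_\nu>\lambda)\le C\lambda^{-p}\,\W_p(\mu,\nu)^p,\qquad\lambda>0,\ \nu\in\PP_a\cup\PP_s.
\end{equation}
\end{thm}

The constants do not depend on the number, the positions or the weights of the atoms, nor on any bound for the density of $\nu$. The next result shows that the exponents $1$ and $p_d$ cannot be improved, even within the class $\PP_e\subset\PP_a$ of uniform distributions on finite sets.

\begin{thm}\label{T2}
Let $p=1$, or $p=\infty$, or $p_d<p<\infty$. Then for every $M$ and $V$,
$$
\sup_{\nu\in\PP_e}\frac{\K_p(\nu)}{\W_p(\mu,\nu)}=\sup_{\nu\in\PP_s\setminus\{\mu\}}\frac{\K_p(\nu)}{\W_p(\mu,\nu)}=\infty.
$$
\end{thm}

Since $p_d>2$ and $p_d\to2$ as $d\to\infty$, the following is immediate.

\begin{cor}\label{C1}
$(1)$ If $d\in\{2,3\}$, then \eqref{Q} holds if and only if $1<p<\infty$.

\noindent$(2)$ An exponent $p$ satisfies \eqref{Q} on every $M$, in every dimension, if and only if $1<p\le2$.

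\noindent$(3)$ For $p\in(1,p_d)$ there exists $C\in(1,\infty)$ such that every random $\nu\in\PP_a$, whatever its law, satisfies
$\E\,\W_p(\mu,\nu)^p\le\E\,\K_p(\nu)^p\le C\,\E\,\W_p(\mu,\nu)^p$.
\end{cor}

The one case we leave undecided is $p=p_d$ with $d\ge4$, where we prove \eqref{WEAK} but not \eqref{Q}.

Several techniques in the proofs come from earlier work. The use of Liouville's formula, and the fact that a long flow line needs either a long time or a large increase of the potential, are found in \cite{NSV,CPPR1,CPPR2,HPZ}. In \eqref{SPLIT} and \eqref{H} we cut the time integral of the heat kernel at a point-dependent time, a technique used by Wang and Wu \cite[Section 3]{WW}. Lemma \ref{LC} is a covering argument of H.~Cartan's type, and Lemma \ref{LH} uses Hedberg's method \cite{He}. The exponent $p_d$ is the Sobolev exponent in dimension $d-1$; a similar gain of one dimension occurs in \cite{BS}. The example for $p>p_d$ is a deterministic relative of the ``wormholes'' of \cite{CPPR2}.

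\section{Preparations}

Below, $C$ and $c$ denote positive constants which may change from line to line. They depend only on $M$, $V$ and the exponents involved, and never on $\nu$.

We use the following classical facts, see for instance \cite{Hei,W14}. There is a constant $k>1$ such that
\begin{equation}\label{VOL}
k^{-1}(s\wedge1)^d\le\mu(B(x,s))\le ks^d,\qquad s>0,
\end{equation}
\begin{equation}\label{POI}
\int_{B(x,s)}|f-f_{B(x,s)}|\,\dd\mu\le ks\int_{B(x,ks)}|\nabla f|\,\dd\mu,\qquad s>0,\ f\in W^{1,1}(M),
\end{equation}
where $f_B$ is the $\mu$-average of $f$ on $B$, and
\begin{equation}\label{HK}
\begin{split}
&p_t(x,y)+\sqrt t\,|\nabla_yp_t(x,y)|\le kt^{-d/2}\e^{-\rho(x,y)^2/(kt)},\qquad t\in(0,1],\\
&|p_t(x,y)-1|+|\nabla_yp_t(x,y)|\le k\e^{-t/k},\qquad t\ge1.
\end{split}
\end{equation}
As $M$ is compact, the first bound extends to any bounded time interval with a larger constant. For $z\in M^\circ$, the Green function $u_{\delta_z}$ is smooth off $z$, satisfies $Lu_{\delta_z}=1$ there together with the Neumann condition, and tends to $+\infty$ at $z$.

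A \emph{test field} is a smooth vector field with compact support in $M^\circ$. Let $\Pi$ be the orthogonal projection in $L^2(\mu)$ onto gradient fields. For a test field $\xi$ we have $\Pi\xi=\nabla\phi$, where $\phi\in C^\infty(M)$ solves $L\phi=\e^{-V}{\rm div}(\e^V\xi)$ with the Neumann condition. The $W^{1,q}$-estimate for this problem, which underlies the $L^q$ Hodge decomposition (see, e.g., \cite{Sch}), reads
\begin{equation}\label{CZ}
\|\Pi\xi\|_q\le C\|\xi\|_q,\qquad 1<q<\infty.
\end{equation}

Summing over annuli, \eqref{VOL} gives for fixed $b>0$ and $j\ge0$
\begin{equation}\label{GI}
\int_M\rho(x,y)^j\e^{-\rho(x,y)^2/(bs^2)}\mu(\dd y)\le Cs^{d+j},\qquad s>0.
\end{equation}
Hence \eqref{HK} implies
\begin{equation}\label{G1}
\int_0^T\|\nabla p_t(z,\cdot)\|_1\,\dd t\le C(\sqrt T\wedge1),\qquad T\in(0,\infty],\ z\in M.
\end{equation}
In particular,
$$
s_0:=\max\Big\{1,\ {\rm diam}\,M,\ \sup_\nu\|\nabla u_\nu\|_1\Big\}<\infty.
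$$
For a Lipschitz function $f$ we have $\mu(\ip{\nabla f}{\nabla p_t(z,\cdot)})=-\partial_tP_tf(z)$. Therefore
\begin{equation}\label{IBP}
\int_T^\infty\mu\big(\ip{\nabla f}{\nabla p_t(z,\cdot)}\big)\dd t=P_Tf(z)-\mu(f),\qquad T\ge0,
\end{equation}
and consequently
\begin{equation}\label{WF}
\mu(\ip{\nabla f}{\nabla u_\nu})=\nu(f)-\mu(f).
\end{equation}

For a finite measure $\zeta\ge0$ on $M$, let
$$
\MM\zeta(y):=\sup_{B(z,s)\ni y}\frac{\zeta(B(z,s))}{s^d},\qquad
[\zeta]_s(y):=s^{-d}\sum_{j=0}^\infty2^{-j(d+2)}\zeta(B(y,2^js)),
$$
and $P_t\zeta:=\int p_t(z,\cdot)\zeta(\dd z)$. A function $f\ge0$ is identified with the measure $f\mu$. By \eqref{VOL} and the maximal theorem \cite[Chapter 2]{Hei},
\begin{equation}\label{MAX}
\mu(\MM\zeta>\lambda)\le C\lambda^{-1}\zeta(M),\qquad\|\MM f\|_q\le C\|f\|_q,\quad 1<q\le\infty.
\end{equation}

\begin{lem}\label{LA}
For $s\in(0,s_0]$, $y\in M$, a finite measure $\zeta\ge0$ and $f\in W^{1,1}(M)$,
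\begin{align}
&P_{s^2}\zeta(y)+s|\nabla P_{s^2}\zeta|(y)\le C[\zeta]_s(y),\label{A1}\\
&|\nabla P_{s^2}f|(y)\le C\big[|\nabla f|\big]_s(y),\label{A2}\\
&[\zeta]_s(y)\le C\MM\zeta(x)\quad\text{if }\rho(x,y)\le s.\label{A3}
\end{align}
\end{lem}

\begin{proof}
Let $B_j:=B(y,2^js)$. By \eqref{HK},
$$
p_{s^2}(z,y)+s|\nabla_yp_{s^2}(z,y)|\le Cs^{-d}\sum_{j\ge0}\e^{-c4^j}1_{B_j}(z),
$$
which gives \eqref{A1}. Since $\nabla P_{s^2}f=\nabla P_{s^2}(f-f_{B_0})$, it also gives
$$
|\nabla P_{s^2}f|(y)\le Cs^{-d-1}\sum_{j\ge0}\e^{-c4^j}\int_{B_j}|f-f_{B_0}|\,\dd\mu.
$$
By \eqref{VOL} and \eqref{POI},
$$
\int_{B_j}|f-f_{B_0}|\,\dd\mu\le\Big(1+\frac{\mu(B_j)}{\mu(B_0)}\Big)\int_{B_j}|f-f_{B_j}|\,\dd\mu\le C2^{j(d+1)}s\int_{B(y,k2^js)}|\nabla f|\,\dd\mu,
$$
and \eqref{A2} follows. Finally, \eqref{A3} holds because $B_j\subset B(x,2^{j+1}s)$.
\end{proof}

The next lemma is essentially known, see \cite{DM} and \cite[Section 2]{HPZ}. The form \eqref{OCC} lets us treat both classes of targets together.

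\begin{lem}\label{LF}
For $\nu\in\PP_a\cup\PP_s$, the map $T_\nu$ is defined almost everywhere, it pushes $\mu$ forward to $\nu$, and for every Borel function $F\ge0$,
\begin{equation}\label{OCC}
\int_M\mu(\dd x)\int_{a\wedge\tau(x)}^{\tau(x)}F(Y_t(x))\,\dd t\le\e^{-a}\mu(F),\qquad a\ge0.
\end{equation}
If $\nu\in\PP_a$, the backward flow $Y_{-t}$ is defined off ${\rm supp}\,\nu$ for all $t\ge0$, and
\begin{equation}\label{BACK}
\mu(F\circ Y_{-t})\le\e^t\mu(F).
\end{equation}
If $\nu\in\PP_s$, then \eqref{LIN} holds.
\end{lem}

\begin{proof}
(a) Let $\nu\in\PP_a$ have support $Z$. On $M\setminus Z$ the field $\nabla u$ is smooth and tangent to $\partial M$. Let $\tau(x)\in(0,\infty]$ be the life time of \eqref{Y} in $M\setminus Z$. The function $u$ decreases along the backward flow and tends to $+\infty$ at $Z$. So backward orbits stay in compact subsets of $M\setminus Z$ and exist for all time. Thus $Y_t$ is a diffeomorphism from $\{\tau>t\}$ onto $M\setminus Z$. The divergence of $\nabla u$ with respect to $\mu$ is $Lu=1$, so Liouville's formula yields
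$$
\int_{\{\tau>t\}}F(Y_t)\,\dd\mu=\e^{-t}\mu(F),\qquad t\ge0.
$$
This implies \eqref{BACK}, equality in \eqref{OCC}, and $\tau<\infty$ a.e. If $\tau(x)<\infty$, the orbit eventually leaves every compact subset of $M\setminus Z$, and hence converges to a single point $T_\nu(x)$ of the finite set $Z$. For $\varphi\in C^\infty(M)$, the equality in \eqref{OCC} with $a=0$, the integrability of $\nabla u$, and \eqref{WF} give
$$
\mu(\varphi\circ T_\nu-\varphi)=\int_M\dd\mu\int_0^\tau\ip{\nabla\varphi}{\nabla u}(Y_t)\,\dd t=\mu(\ip{\nabla\varphi}{\nabla u})=\nu(\varphi)-\mu(\varphi).
$$
So $T_\nu$ pushes $\mu$ forward to $\nu$.

(b) Let $\nu=f\mu\in\PP_s$. Since $\partial_sf_s+Lu=0$ and $\nabla u$ is tangent to $\partial M$, the map $X_s$ pushes $\mu$ forward to $f_s\mu$. We have $X_s=Y_{\theta_s}$, where
$$
\theta_s:=\int_0^s\frac{\dd\sigma}{f_\sigma(X_\sigma)}\le-\log(1-s).
$$
Thus $\theta_s\ge a$ forces $s\ge1-\e^{-a}$, and the left side of \eqref{OCC} is at most
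$$
\int_{1-\e^{-a}}^1\mu\Big(\frac F{f_s}\circ X_s\Big)\dd s=\e^{-a}\mu(F).
$$
Finally, by Minkowski's inequality and $f_s\ge1-s$,
$$
\K_p(\nu)\le\int_0^1\mu\big(|\nabla u|^pf_s^{1-p}\big)^{1/p}\dd s\le p\|\nabla u\|_p.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{T1}: estimate of the local scale}

The first two inequalities in \eqref{MAIN} follow from Lemma \ref{LF} and the definitions. Here we prove the last one. The idea is to write $\nu-\mu$ as a superposition of dipoles $\delta_z-\delta_x$ along an optimal coupling, and to smooth each dipole at the scale of its own length. The smoothed field belongs to $L^p$. The remainder need not, but its averages over large balls are small.

\begin{prp}\label{PR}
For any $p\in(1,\infty)$ and any probability measure $\nu$ on $M$,
$$
\|R_\nu\|_p\le C\,\W_p(\mu,\nu).
$$
\end{prp}

\begin{proof}
Let $\pi(\dd x,\dd z)$ be an optimal coupling of $\mu$ and $\nu$ for $\W_p$, and write $\ell:=\rho(x,z)\le s_0$. Since $\int\nabla p_t(x,\cdot)\mu(\dd x)=0$, we have $\nabla u=F+J$, where
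\begin{equation}\label{SPLIT}
\begin{split}
F&:=\int\pi(\dd x,\dd z)\int_{\ell^2}^\infty\big(\nabla p_t(z,\cdot)-\nabla p_t(x,\cdot)\big)\dd t,\\
J&:=\int\pi(\dd x,\dd z)\int_0^{\ell^2}\big(\nabla p_t(z,\cdot)-\nabla p_t(x,\cdot)\big)\dd t.
\end{split}
\end{equation}
Both integrals converge absolutely in $L^1(\mu)$ by \eqref{G1}.

(a) Estimate of $F$. Let $\xi$ be a test field, $\nabla\phi=\Pi\xi$ and $p'=p/(p-1)$. The field $\xi-\nabla\phi$ is orthogonal to each $\nabla p_t(z,\cdot)$. So \eqref{IBP} gives
$$
\mu(\ip F\xi)=\int\big(P_{\ell^2}\phi(z)-P_{\ell^2}\phi(x)\big)\pi(\dd x,\dd z).
$$
Applying \eqref{A2} and \eqref{A3} along a shortest curve from $x$ to $z$, we bound the integrand in absolute value by $C\ell\,\MM|\nabla\phi|(x)$. The first marginal of $\pi$ is $\mu$. Hence H\"older's inequality, \eqref{MAX} and \eqref{CZ} yield
$$
|\mu(\ip F\xi)|\le C\,\W_p(\mu,\nu)\big\|\MM|\nabla\phi|\big\|_{p'}\le C\,\W_p(\mu,\nu)\|\xi\|_{p'}.
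$$
By duality,
\begin{equation}\label{FP}
\|F\|_p\le C\,\W_p(\mu,\nu).
\end{equation}

(b) Estimate of $J$. Fix $\lambda\in(0,s_0]$, and let $\eta\in(0,1)$ be chosen below. Write $J=J'+J''$, where $J'$ is the contribution of $\{\ell\le\eta\lambda\}$ and $J''$ that of $\{\ell>\eta\lambda\}$. By \eqref{G1},
\begin{equation}\label{J2}
\|J''\|_1\le C\int_{\{\ell>\eta\lambda\}}\ell\,\dd\pi.
\end{equation}
Next, let $B=B(o,s)$ with $s\ge\lambda$, and let $t\le\lambda^2$. If $\rho(z,o)\ge2s$, then $\rho(z,\cdot)\ge\rho(z,o)/2$ on $B$. So \eqref{HK} and \eqref{GI} imply
$$
\int_B|\nabla p_t(z,\cdot)|\,\dd\mu\le Ct^{-1/2}\e^{-c\rho(z,o)^2/s^2},\qquad z\in M.
$$
When $\ell\le s$ we have $\rho(x,o)^2\le2\rho(z,o)^2+2s^2$, so that $z$ may be replaced by $x$ on the right side after changing the constants. Therefore, by \eqref{GI},
$$
\int_B|J'|\,\dd\mu\le C\int_0^{(\eta\lambda)^2}\frac{\dd t}{\sqrt t}\int_M\e^{-c\rho(x,o)^2/s^2}\mu(\dd x)\le C\eta\lambda s^d,
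$$
where $C$ is independent of $\eta$. We fix $\eta$ so small that
\begin{equation}\label{J1}
\int_{B(o,s)}|J'|\,\dd\mu\le\frac\lambda3s^d,\qquad o\in M,\ s\ge\lambda.
\end{equation}

(c) Conclusion. If $R_\nu(y)>\lambda$, then $y$ lies in a heavy ball $B$ of radius $s>\lambda$, and $\int_B|\nabla u|\dd\mu>\lambda s^d$. By \eqref{J1}, either $\MM|F|(y)>\lambda/3$ or $\MM|J''|(y)>\lambda/3$. So \eqref{MAX} and \eqref{J2} give
$$
\mu(R_\nu>\lambda)\le\mu\big(\MM|F|>\lambda/3\big)+\frac C\lambda\int_{\{\ell>\eta\lambda\}}\ell\,\dd\pi.
$$
Heavy balls have radius at most $s_0$, so $R_\nu\le s_0$ and this bound holds for all $\lambda>0$. Integrating it against $p\lambda^{p-1}\dd\lambda$ and using $p>1$, we obtain
$$
\|R_\nu\|_p^p\le C\big\|\MM|F|\big\|_p^p+C\int\ell^p\,\dd\pi.
$$
The assertion now follows from \eqref{MAX} and \eqref{FP}.
\end{proof}

\section{Proof of Theorem \ref{T1}: estimate of the flow lines}

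It remains to bound $D_\nu$ in terms of $R_\nu$. We outline the argument first. We split $u=g+H$, where the slope of $g$ is bounded by the local scale and $H\ge0$ is the potential of the nearby mass. A flow line can move much faster than the local scale only by climbing $H$. In general $\sqrt H$ is only as integrable as $|y|^{-(d-2)/2}$ in $\R^d$, and $d\ge3$ would then limit us to the exponent $\frac{2d}{d-2}$. But a curve which travels far must cover a fixed proportion of the distance inside a set $A$ where $\nu$ has linear growth. On $A$ the worst singularity is that of a line charge, and this leads to the exponent $p_d$.

Fix $\nu\in\PP_a\cup\PP_s$ and $\ve\in(0,1]$, and let
$$
r:=R_\nu\vee\ve.
$$
No constant in this section depends on $\ve$. By \eqref{R}, the function $r$ is $1$-Lipschitz with values in $[\ve,s_0]$. In particular,
\begin{equation}\label{RL}
\tfrac34r(o)\le r\le\tfrac54r(o)\quad\text{on }B(o,r(o)/4),\qquad o\in M.
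\end{equation}
A ball $B(y,s)$ with $s>r(y)$ is not heavy. Hence
\begin{equation}\label{GR}
\int_{B(y,s)}|\nabla u|\,\dd\mu\le s^{d+1},\qquad\nu(B(y,s))\le Cs^d,\qquad s\ge r(y).
\end{equation}
Here the second bound follows from the first one on $B(y,2s)$, by taking $f=1\wedge(2-\rho(y,\cdot)/s)^+$ in \eqref{WF}.

Let
\begin{equation}\label{H}
H(y):=\int_0^{r(y)^2}p_t^\nu(y)\,\dd t\ge0,\qquad g(y):=(P_{r(y)^2}u)(y)-r(y)^2.
\end{equation}
By \eqref{U}, $u=g+H$ away from the atoms of $\nu$. Write $g(y)=U(r(y),y)$ with the smooth function $U(s,y):=P_{s^2}u(y)-s^2$, for which $\partial_sU=-2s\,p_{s^2}^\nu$. By \eqref{A1}, \eqref{A2} and \eqref{GR}, we have $|\partial_sU|+|\nabla_yU|\le Cr(y)$ at $s=r(y)$. So there is a constant $c_0>0$ such that, for any $C^1$ curve $\gamma$, the function $g(\gamma_t)$ is locally Lipschitz and
\begin{equation}\label{GL}
\Big|\frac{\dd}{\dd t}g(\gamma_t)\Big|\le c_0\,r(\gamma_t)|\dot\gamma_t|\quad\text{for a.e. }t.
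\end{equation}

For a constant $\Lambda>0$, consider the closed set
$$
A:=\big\{y\in M:\ \nu(B(y,s))\le\Lambda r(y)^{d-1}s\ \text{ for all }s\in(0,r(y))\big\}.
$$

\begin{lem}\label{LC}
There exists $\Lambda$, depending only on $M$ and $V$, such that every $C^1$ curve $\gamma:[0,b]\to M$ satisfies
\begin{equation}\label{CAR}
\rho(\gamma_0,\gamma_b)\le r(\gamma_0)+3\int_0^b1_A(\gamma_t)|\dot\gamma_t|\,\dd t.
\end{equation}
\end{lem}

\begin{proof}
(a) Let $o\in M$ and $a:=r(o)$. By \eqref{RL}, each $y\in B(o,a/4)\setminus A$ is the center of a ball $B(y,s_y)\subset B(o,2a)$ with $\nu(B(y,s_y))>\Lambda(3a/4)^{d-1}s_y$. By the Vitali lemma, there are disjoint balls $B(y_i,s_i)$ of this family such that the balls $B(y_i,5s_i)$ cover $B(o,a/4)\setminus A$. By \eqref{GR},
$$
\sum_is_i\le\frac{\nu(B(o,2a))}{\Lambda(3a/4)^{d-1}}\le\frac{Ca}\Lambda.
$$
We fix $\Lambda$ so large that $10\sum_is_i\le a/8$. Then the image of $B(o,a/4)\setminus A$ under $\rho(o,\cdot)$ has Lebesgue measure at most $a/8$.

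Consider a curve from $o$, stopped when it first reaches distance $a/4$ from $o$. The function $\rho(o,\gamma_t)$ takes every value in $[0,a/4)$. So the values it takes while $\gamma_t\in A$ form a set of measure at least $a/8$. Since $|\frac{\dd}{\dd t}\rho(o,\gamma_t)|\le|\dot\gamma_t|$, this curve satisfies
\begin{equation}\label{ONE}
\int1_A(\gamma_t)|\dot\gamma_t|\,\dd t\ge a/8.
\end{equation}

(b) Let $I$ be the integral in \eqref{CAR}. Put $t_0=0$, and let $t_{i+1}$ be the first time after $t_i$ at which $\gamma$ is at distance $r(\gamma_{t_i})/4$ from $\gamma_{t_i}$. Since $r\ge\ve$, there is a last such time $t_m\le b$. By \eqref{ONE} we have $\rho(\gamma_0,\gamma_{t_m})\le2I$. Moreover,
$$
\rho(\gamma_{t_m},\gamma_b)\le\tfrac14r(\gamma_{t_m})\le\tfrac14\big(r(\gamma_0)+2I\big).
$$
Adding the two bounds proves \eqref{CAR}.
\end{proof}

From now on $\Lambda$ is fixed, and we set
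$$
\psi:=r+1_A\sqrt H.
$$

\begin{lem}\label{LH}
For any $1<p\le q<p_d$,
\begin{equation}\label{PS}
\mu(r^{p-q}\psi^q)\le C\mu(r^p).
\end{equation}
If $d\ge4$, then also
\begin{equation}\label{PW}
\mu(\psi>\lambda)\le C\lambda^{-p_d}\mu(r^{p_d}),\qquad\lambda>0.
\end{equation}
\end{lem}

\begin{proof}
Let $\alpha:=p_d$ if $d\ge4$, and $\alpha:=q+2$ if $d\le3$.

(a) Fix $o\in M$. Let $a:=r(o)$, $B:=B(o,a/4)$ and $m:=1+\MM(\nu|_{B(o,2a)})$. By \eqref{MAX}, \eqref{GR} and \eqref{VOL},
\begin{equation}\label{MW}
\mu(B\cap\{m>t\})\le Ca^d/t,\qquad t>0.
\end{equation}
Let $y\in B\cap A$, and abbreviate $r=r(y)$ and $m=m(y)$. For $s<r$ we have $B(y,s)\subset B(o,2a)$, so that $\nu(B(y,s))\le\min\{ms^d,\Lambda r^{d-1}s\}$. For $s\ge r$ we have \eqref{GR}. Hence \eqref{A1} gives
$$
p_{s^2}^\nu(y)\le C[\nu]_s(y)\le C\min\big\{m,(r/s)^{d-1}\big\},\qquad 0<s\le r.
$$
We claim that consequently
\begin{equation}\label{HED}
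H(y)\le C\int_0^rs\min\big\{m,(r/s)^{d-1}\big\}\dd s\le Cr^2m^{2/\alpha}.
\end{equation}
If $d\ge4$, split the integral at $s=rm^{-1/(d-1)}$. Both parts are at most $Cr^2m^{(d-3)/(d-1)}$, and $\frac{d-3}{d-1}=\frac2\alpha$. If $d\le3$, the minimum is at most $\min\{m,(r/s)^2\}\le m^{2/\alpha}(r/s)^{2-4/\alpha}$, and \eqref{HED} follows by integration.

By \eqref{HED} and \eqref{RL}, $\psi\le Ca\,m^{1/\alpha}$ on $B$. Combining this with \eqref{MW}, $\mu(B)\le Ca^d$ and $q<\alpha$, we obtain
\begin{equation}\label{LOC}
\mu(B\cap\{\psi>\lambda\})\le Ca^{d+\alpha}\lambda^{-\alpha},\qquad\int_B\psi^q\,\dd\mu\le Ca^{d+q}.
\end{equation}

(b) By the Vitali lemma, $M$ is covered by balls $B(o_i,a_i/4)$ with $a_i=r(o_i)$ such that the balls $B(o_i,a_i/20)$ are disjoint. By \eqref{VOL} and \eqref{RL},
$$
\sum_ia_i^{d+\beta}\le C\mu(r^\beta),\qquad\beta\in\{p,\alpha\}.
$$
Summing \eqref{LOC} over this cover, and using \eqref{RL} for the factor $r^{p-q}$, we derive \eqref{PS} and \eqref{PW}.
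\end{proof}

The gradient structure of the flow enters through the next lemma.

\begin{lem}\label{LE}
Let $q\in(2,\infty)$. For any flow line $Y_t=Y_t(x)$ and any interval $I\subset[0,\tau(x))$ of length at most $1$,
\begin{equation}\label{EN}
\int_I1_A(Y_t)|\dot Y_t|\,\dd t\le C\Big(\int_I\psi(Y_t)^q\,\dd t\Big)^{1/q}.
\end{equation}
\end{lem}

\begin{proof}
By monotone convergence we may take $I=[a,b]$ with $a<b$. Let
$$
N:=\Big(\int_I\psi(Y_t)^q\dd t\Big)^{1/q}\in(0,\infty),\qquad E(t):=\int_a^t|\dot Y_s|^2\,\dd s=u(Y_t)-u(Y_a).
$$
Since $|I|\le1$ and $r\le\psi$, we have $\int_Ir(Y_t)^2\dd t\le N^2$. By $u=g+H$, $H\ge0$ and \eqref{GL},
$$
E(t)\le H(Y_t)+c_0\int_a^tr(Y_s)|\dot Y_s|\,\dd s\le H(Y_t)+\tfrac12E(t)+\tfrac12c_0^2N^2.
$$
With $K:=2c_0^2N^2$ this reads $E(t)\le2H(Y_t)+K/2$, so that
\begin{equation}\label{EH}
E(t)\le4H(Y_t)\quad\text{whenever }E(t)>K.
\end{equation}
The set $\{E\le K\}$ is an initial subinterval of $I$, and the Cauchy--Schwarz inequality gives
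$$
\int_{\{E\le K\}}|\dot Y_t|\,\dd t\le\sqrt K.
$$
On the rest of $I$, the Cauchy--Schwarz inequality, $E'=|\dot Y|^2$ and \eqref{EH} yield
\begin{align*}
\int_{\{E>K\}}1_A(Y_t)|\dot Y_t|\,\dd t
&\le\Big(\int_{\{E>K\}}E'E^{-q/2}\,\dd t\Big)^{1/2}\Big(\int_{\{E>K\}}1_A(Y_t)E^{q/2}\,\dd t\Big)^{1/2}\\
&\le\Big(\frac{K^{1-q/2}}{q/2-1}\Big)^{1/2}(2N)^{q/2}.
\end{align*}
Both bounds are constant multiples of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For a Borel function $F\ge0$ and an integer $n\ge0$, let
$$
S_nF(x):=\int_{n\wedge\tau(x)}^{(n+1)\wedge\tau(x)}F(Y_t(x))\,\dd t.
$$
By \eqref{OCC},
\begin{equation}\label{SN}
\mu(S_nF)\le\e^{-n}\mu(F),\qquad S_n1\le1.
\end{equation}
By Lemmas \ref{LC} and \ref{LE}, for any $q\in(2,\infty)$,
\begin{equation}\label{DS}
D_\nu\le r+C\sum_{n=0}^\infty(S_n\psi^q)^{1/q}\quad\text{a.e.}
\end{equation}

(a) Proof of (1). Fix $q$ with $p\vee2<q<p_d$. Let
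$$
\Theta:=r+D_\nu,\qquad\Psi:=r^{p-q}\psi^q,\qquad\Sigma:=\sum_{n=0}^\infty(S_n\Psi)^{1/q}.
$$
The function $\Theta$ is positive and bounded. Since $r$ is $1$-Lipschitz, $r(Y_t(x))\le\Theta(x)$ for $t<\tau(x)$. Hence $S_n\psi^q\le\Theta^{q-p}S_n\Psi$, and \eqref{DS} implies
$$
\Theta\le2r+C\,\Theta^{1-p/q}\,\Sigma.
$$
So at almost every point either $\Theta\le4r$ or $\Theta^{p/q}\le2C\Sigma$. In both cases $D_\nu^p\le C(r^p+\Sigma^q)$. By Minkowski's inequality, \eqref{SN} and \eqref{PS},
$$
\mu(\Sigma^q)\le\Big(\sum_{n=0}^\infty\e^{-n/q}\Big)^q\mu(\Psi)\le C\mu(r^p).
$$
Therefore $\|D_\nu\|_p\le C\|R_\nu\vee\ve\|_p$. Letting $\ve\to0$ and applying Proposition \ref{PR}, we obtain \eqref{MAIN}.

(b) Proof of (2). Let $p=p_d$, fix $q\in(2,p)$, and put $\lambda_n:=\lambda\e^{-n/(2p)}$. Integrating \eqref{PW} gives
$$
\mu\big(\psi^q1_{\{\psi>\lambda_n\}}\big)\le C\lambda_n^{q-p}\mu(r^p).
$$
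Since $S_n\psi^q\le\lambda_n^q+S_n(\psi^q1_{\{\psi>\lambda_n\}})$, Markov's inequality and \eqref{SN} yield
$$
\mu\big(S_n\psi^q>2\lambda_n^q\big)\le C\e^{-n}\lambda_n^{-p}\mu(r^p)=C\e^{-n/2}\lambda^{-p}\mu(r^p).
$$
Outside the union of these sets and $\{r>\lambda\}$, \eqref{DS} gives $D_\nu\le\lambda+C\sum_n\lambda_n\le C\lambda$. Thus
$$
\mu(D_\nu>C\lambda)\le C\lambda^{-p}\mu(r^p),\qquad\lambda>0.
$$
Letting $\ve\to0$ and applying Proposition \ref{PR} again, we obtain \eqref{WEAK}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We construct smooth targets and then pass to point configurations. The maps $T_\nu$ need not converge under this approximation, but the backward flows do. So for $\nu\in\PP_a\cup\PP_s$ we introduce
$$
\mathbb B_p(\nu):=\|\rho(\cdot,Y_{-1}(\cdot))\|_p.
$$

\begin{lem}\label{LT}
For any $\nu\in\PP_s$ there exist $\nu_n\in\PP_e$ such that $\W_\infty(\nu_n,\nu)\to0$ and
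$$
\liminf_{n\to\infty}\K_p(\nu_n)\ge\frac{\mathbb B_p(\nu)}{1+\e},\qquad p\in[1,\infty].
$$
\end{lem}

\begin{proof}
By \cite{GL}, a connected Ahlfors $d$-regular space of finite measure can be partitioned, for all large $n$, into $n$ sets of equal measure and of diameter $O(n^{-1/d})$. Apply this to $(M,\rho,\nu)$, pick a point of $M^\circ$ in each set, and let $\nu_n$ be uniform on these points. Then $\W_\infty(\nu_n,\nu)\to0$. Let $u_n$, $Y^n$ and $T_n$ be associated with $\nu_n$.

Since $T_n\circ Y_{-1}^n=T_n$ a.e.,
$$
\rho(y,Y_{-1}^ny)\le\rho(y,T_ny)+\rho\big(Y_{-1}^ny,T_n(Y_{-1}^ny)\big).
$$
So \eqref{BACK} implies
\begin{equation}\label{BK}
\mathbb B_p(\nu_n)\le(1+\e)\K_p(\nu_n).
\end{equation}

Next, $\|\nabla u_n-\nabla u\|_1\to0$. Indeed, by \eqref{G1} the times $t\le t_0$ in \eqref{U} contribute at most $C\sqrt{t_0}$ to this norm. The contribution of $t>t_0$ is the integral of a continuous kernel against $\nu_n-\nu$, and hence tends to zero.

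The flow $Y_t$ of $\nabla u$ is smooth on $M$, so $K_\nu:=\sup_{|t|\le1}\|\dd Y_t\|_\infty<\infty$. The curve $[0,1]\ni t\mapsto Y_{t-1}(Y_{-t}^ny)$ joins $Y_{-1}y$ to $Y_{-1}^ny$, and its velocity is $\dd Y_{t-1}\big[(\nabla u-\nabla u_n)(Y_{-t}^ny)\big]$. By \eqref{BACK},
$$
\mu\big(\rho(Y_{-1},Y_{-1}^n)\big)\le\e K_\nu\|\nabla u-\nabla u_n\|_1\to0.
$$
Every $L^p$-norm is lower semicontinuous under convergence in $L^1$. So $\mathbb B_p(\nu)\le\liminf_n\mathbb B_p(\nu_n)$, and \eqref{BK} completes the proof.
\end{proof}

\begin{lem}\label{LU}
For $p\in\{1,\infty\}$, the ratio $\|\Pi\xi\|_p/\|\xi\|_p$ is unbounded over test fields $\xi\ne0$.
\end{lem}

\begin{proof}
This is a standard fact, and we recall the argument. Since $\Pi$ is symmetric, a bound for $p=\infty$ would imply one for $p=1$. So suppose that the ratio is bounded for $p=1$.

Take normal coordinates at a point of $M^\circ$, and $\eta\in C_c^\infty(\R^d;\R^d)$ with $\int\eta\ne0$. Let $\xi_\ve(y):=\eta(y/\ve)$ and $\nabla\phi_\ve:=\Pi\xi_\ve$. The Euclidean gradients of the functions $y\mapsto\ve^{-1}\phi_\ve(\ve y)$ on $\{|y|<c/\ve\}$ are bounded in $L^2$, because $\Pi$ is an orthogonal projection, and in $L^1$ by assumption. Along a sequence $\ve\to0$ they converge weakly in $L^2_{\rm loc}$ to a curl-free field $\zeta\in L^1\cap L^2(\R^d;\R^d)$. The rescaled metric and density converge locally uniformly to the Euclidean metric and a constant, so that ${\rm div}\,\zeta={\rm div}\,\eta$. Hence the Fourier transforms satisfy
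$$
\hat\zeta(\theta)=|\theta|^{-2}\big(\theta\cdot\hat\eta(\theta)\big)\theta,\qquad\theta\ne0.
$$
As $d\ge2$ and $\hat\eta(0)\ne0$, the right side has no limit at $0$. This contradicts $\zeta\in L^1$.
\end{proof}

The last lemma provides the example for $p>p_d$. The mass of a tube of radius $\ve$ is concentrated on a much thinner cylinder. This has small Wasserstein cost, but it produces a field of order one along the axis.

\begin{lem}\label{LW}
Let $d\ge4$ and $p\in(1,\infty)$. For all small $\ve>0$ there exists $\nu\in\PP_s$ such that
\begin{equation}\label{WH}
\W_p(\mu,\nu)^p\le C\ve^{d-1+p},\qquad\min\{\K_p(\nu),\mathbb B_p(\nu)\}^p\ge c\,\ve^{d-1+p_d}.
\end{equation}
\end{lem}

\begin{proof}
(a) Construction. Take Fermi coordinates $(\sigma,y)\in\R\times\R^{d-1}$ along a short geodesic in $M^\circ$, defined on a neighborhood of $\{|\sigma|\le l,\ |y|\le l\}$, and put $h:=|y|$. On this set $\mu$ is comparable with $\dd\sigma\,\dd y$, and $c\le|\nabla\sigma|\le C$. By the Gauss lemma for tubes \cite[Chapter 2]{Gr}, $\nabla h$ is the radial coordinate field. So for some constant $b>0$,
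\begin{equation}\label{FER}
|\nabla h|=1,\qquad\ip{\nabla h}{\nabla\sigma}=0,\qquad\Big|Lh-\frac{d-2}h\Big|\le b\qquad\text{for }0<h\le l.
\end{equation}
Let
$$
\delta:=\ve^{\frac{d-1}{d-3}},\qquad w(h):=(d-3)\,\ve^{d-1}\int_h^lt^{2-d}\e^{bt}\,\dd t.
$$
Then $w'<0$, and \eqref{FER} gives
$$
L(w(h))=w'(h)\Big(Lh-\frac{d-2}h+b\Big)\le0.
$$
Moreover, $\ve^{d-1}(h^{3-d}-l^{3-d})\le w(h)\le C\ve^{d-1}h^{3-d}$. In particular, for small $\ve$ we have $w(h)\ge2$ when $h\le\delta/3$.

Fix a smooth concave nondecreasing function $\Phi$ on $[0,\infty)$ with $\Phi(t)=t$ for $t\le\frac12$ and $\Phi(t)=1$ for $t\ge2$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The function
$$
\omega:=\chi(h/\ve)\,\Phi(w(h))\in[0,1]
$$
is smooth, and equals $1$ on $\{h\le\delta/3\}$. On $\{h<\ve\}$ we have $L\omega\le0$, since $\Phi$ is concave and nondecreasing. On $\{\ve\le h\le2\ve\}$ we have $w\le C\ve^2$, $|w'|\le C\ve$ and $|w''|\le C$, so that $|L\omega|\le C$ there.

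Fix $0\le a\in C_c^\infty((-l,l))$ with $a'=1$ on $[-l/2,l/2]$. For a constant $\beta>0$ let
$$
v:=\beta\,a(\sigma)\,\omega\in C_c^\infty(M^\circ),\qquad Q:=\{|\sigma|\le l/2,\ h<\delta/3\}.
$$
By \eqref{FER}, $Lv=\beta a(\sigma)L\omega+\beta\omega L(a(\sigma))$. So for small $\beta$, independent of $\ve$,
\begin{equation}\label{LV}
Lv\le\tfrac14\ \text{ on }M,\qquad|Lv|\le\tfrac14\ \text{ on }Q.
\end{equation}
Hence $\nu:=(1-Lv)\mu\in\PP_s$, and $u_\nu=v-\mu(v)$.

(b) The lower bound. On $Q$ we have $\nabla u_\nu=\beta\nabla\sigma$ and $\frac34\le f_s\le\frac54$. So inside $Q$ both $X_s$ and $Y_{-s}$ preserve $h$, and they change $\sigma$ monotonically at a rate between $c\beta$ and $C\beta$. We fix $\beta$ so that in addition $C\beta\le l/4$. Then every point with $|\sigma|<l/4$ and $h<\delta/3$ stays in $Q$ up to time $1$ under both flows, and is displaced by at least a positive constant. These points have measure at least
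$$
c\,\delta^{d-1}=c\,\ve^{\frac{(d-1)^2}{d-3}}=c\,\ve^{d-1+p_d}.
$$
This proves the second inequality in \eqref{WH}.

(c) The upper bound. Let $\vartheta:=-Lv$, $P:=P_{\ve^2}$ and $\nu':=(1+P\vartheta)\mu\in\PP_s$. The function $\vartheta$ has mean zero, satisfies $\vartheta^-\le\frac14$, and is supported in a set of measure at most $C\ve^{d-1}$. Hence $\mu(|\vartheta|)=2\mu(\vartheta^-)\le C\ve^{d-1}$. With $\kappa:=1-\vartheta^--P\vartheta^-\ge\frac12$ we have
$$
\nu=(\kappa+\vartheta^++P\vartheta^-)\mu,\qquad\nu'=(\kappa+P\vartheta^++\vartheta^-)\mu.
$$
Leave $\kappa\mu$ in place, and couple $\vartheta^\pm\mu$ with $(P\vartheta^\pm)\mu$ by the heat kernel. By \eqref{HK} and \eqref{GI},
\begin{equation}\label{W1}
\W_p(\nu,\nu')^p\le C\ve^p\mu(|\vartheta|)\le C\ve^{d-1+p}.
\end{equation}

Next, $u_{\nu'}=Pv-\mu(v)$. Since $0\le v\le C\ve^{d-1}h^{3-d}1_{\{h\le2\ve\}}$, the integral of $v$ over each slice $\{\sigma={\rm const}\}$ is at most $C\ve^{d+1}$. Thus
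$$
\mu(v)\le C\ve^{d+1},\qquad\int_{B(x,s)}v\,\dd\mu\le Cs\,\ve^{d+1},\quad x\in M,\ s>0.
$$
The first bound and \eqref{HK} give $\|\nabla Pv\|_1\le C\ve^d$. The second gives $[v]_\ve\le C\ve^2$, so that $\|\nabla Pv\|_\infty\le C\ve$ by \eqref{A1}. Then \eqref{LIN} yields
$$
\W_p(\mu,\nu')^p\le C\|\nabla Pv\|_\infty^{p-1}\|\nabla Pv\|_1\le C\ve^{d-1+p}.
$$
Together with \eqref{W1}, this proves the first inequality in \eqref{WH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The measures in Lemma \ref{LT} satisfy $\W_p(\mu,\nu_n)\to\W_p(\mu,\nu)$. So it suffices to show that
\begin{equation}\label{RED}
\sup_{\nu\in\PP_s\setminus\{\mu\}}\frac{\min\{\K_p(\nu),\mathbb B_p(\nu)\}}{\W_p(\mu,\nu)}=\infty.
\end{equation}

(a) Let $p_d<p<\infty$. By Lemma \ref{LW}, the supremum is at least $c\,\ve^{(p_d-p)/p}$ for all small $\ve$. So \eqref{RED} holds.

(b) Let $p\in\{1,\infty\}$. Take a test field $\xi$ with $\nabla\phi:=\Pi\xi\ne0$. For small $\ve>0$ the measure $\nu_\ve:=(1-\ve L\phi)\mu$ belongs to $\PP_s\setminus\{\mu\}$, with $\nabla u_{\nu_\ve}=\ve\Pi\xi$ and $f_s=1-s\ve L\phi$. Both $X_1$ and $Y_{-1}$ move a point $x$ by the distance $\ve|\Pi\xi(x)|+o(\ve)$, uniformly in $x$.

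On the other hand, $\partial_sf_s+\e^{-V}{\rm div}(\e^V\ve\xi)=0$. So the flow of $\ve\xi/f_s$ also carries $\mu$ to $\nu_\ve$, and it moves $x$ by $\ve|\xi(x)|+o(\ve)$, uniformly in $x$. Therefore
$$
\liminf_{\ve\to0}\frac{\min\{\K_p(\nu_\ve),\mathbb B_p(\nu_\ve)\}}{\W_p(\mu,\nu_\ve)}\ge\frac{\|\Pi\xi\|_p}{\|\xi\|_p},
$$
and \eqref{RED} follows from Lemma \ref{LU}.
\end{proof}

\end{document}
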